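\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\sS}{\mathbb{S}}
\newcommand{\sD}{\mathbb{D}}
\newcommand{\sN}{\mathbb{N}}
\newcommand{\fn}{\mathsf{n}}
\newcommand{\fp}{\mathsf{p}}
\newcommand{\ft}{\mathsf{t}}
\newcommand{\nil}{\mathsf{nil}}
\newcommand{\sls}{\mathsf{sls}}
\newcommand{\slss}{\mathsf{sls}_{\geq 2}}
\newcommand{\dls}{\mathsf{dls}}
\newcommand{\nls}{\mathsf{nls}}
\newcommand{\blk}{\mathsf{blk}}
\newcommand{\dist}{\mathsf{distinct}}
\newcommand{\dom}{\mathsf{dom}}
\newcommand{\locs}{\mathsf{locs}}
\newcommand{\Til}{\mathsf{Til}}
\newcommand{\gneg}{\land\neg}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\bigsep}{\mathop{\mbox{\Large$\ast$}}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{Optimal Small Models for Boolean Separation Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
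We determine how large the smallest model of a formula of boolean separation logic can be. We prove a small-model property in which the size of the heap depends only on the roots of spatial predicates, and not on the remaining variables. Three cells per root suffice for singly-linked lists, $8/3$ for doubly-linked lists, and five for nested lists. All three constants are optimal, and the worst case for $r$ roots of nested lists is $5r-\Theta(\sqrt r)$. We also find the exact optimum as a function of the number of variables. It shows that the bound stated by Dac\'ik, Rogalewicz, Vojnar, and Zuleger is too small for doubly-linked lists. Finally, we refute their conjecture that one heap chunk per root is enough. For singly-linked lists, the optimum is two chunks per root.
\end{abstract}

\section{Introduction}

Separation logic (SL) \cite{IO,Reynolds} is a standard language for describing dynamically allocated data structures. One way to decide its formulae is to bound the size of their models and leave the search for a model to an SMT solver. The encoding grows with the bound, and the procedure is complete only if the bound is large enough. It is therefore important to know the best possible bound.

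Dac\'ik, Rogalewicz, Vojnar, and Zuleger \cite{DRVZ} follow this approach for \emph{boolean separation logic} (BSL). In BSL, separating conjunctions, conjunctions, disjunctions, and guarded negations can be freely nested over singly-linked (SLL), doubly-linked (DLL), and nested (NLL) lists. Their small-model theorem \cite[Theorem~2]{DRVZ} states that a satisfiable formula with $n_\sS$, $n_\sD$, and $n_\sN$ variables of the three sorts has a model with at most
\begin{equation}\label{eq:old}
1+2n_\sS+\fl{1.5\,n_\sD}+2n_\sN
\end{equation}
locations. They conjecture that this can be improved, and propose that models need no more \emph{chunks} (indecomposable sub-heaps) than the formula has roots of spatial predicates.

In this paper, we give optimal bounds in terms of both variables and roots, and we settle the conjecture.

\paragraph{Contributions.}
Let $r_\sS$, $r_\sD$, and $r_\sN$ count the variables that occur as roots. The constants below are for the semantics of DLLs used by the SMT translation of \cite{DRVZ}. We also treat the slightly weaker semantics given by their inductive definition.
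\begin{itemize}
\item We prove a small-model property that takes both variables and roots into account (Theorem~\ref{thm:main}). Without NLLs, we know the exact worst case for all values of these parameters (Theorem~\ref{thm:opt}).
\item A heap with $3r_\sS+\fl{\frac83 r_\sD}+5r_\sN$ cells always suffices, however many variables the formula has. With NLLs, the worst case is smaller than this by $\Theta(\sqrt{r_\sN})$ (Theorem~\ref{thm:roots}).
\item In terms of variables alone, the optimal number of locations is exactly $1+2n_\sS+\fl{\frac{13}{8}n_\sD}+2n_\sN$. In particular, (\ref{eq:old}) does not hold as stated. It fails for a formula with five variables, under either semantics (Example~\ref{ex:counter}).
\item The conjecture on chunks is false, even if every spatial predicate contributes its own root to the count. For SLLs, $r\geq3$ root variables may require $2r$ chunks and never more, while one cell per spatial predicate is always enough (Theorems~\ref{thm:atoms} and~\ref{thm:chunks}).
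\end{itemize}

\paragraph{Related work.}
Small-model arguments for SL go back to \cite{CYO}. In \cite{BCO}, it was shown that list segments of length zero and two suffice to refute entailments of symbolic heaps. Polynomial bounds for SL with list segments and unrestricted negation appear in \cite{DLM}. The bound of \cite{DRVZ} builds on the small models of \cite{KJW} and on the chunks of strong-separation logic \cite{PZ}. An extension of the solver of \cite{DRVZ} to user-defined predicates is announced in \cite{SEAL}. We are not aware of earlier matching lower bounds for BSL, or of earlier work on the conjecture.

The idea of shortening lists while keeping one spare cell comes from \cite{BCO,KJW,DRVZ}. We also rely on the \emph{precision} of list predicates \cite{OYR}, which underlies the footprint encodings of \cite{PWZ,KJW,DRVZ}. Our reductions differ in what they preserve: only the ways in which the predicates of the given formula can cover the whole heap. Our proofs do not use the results of \cite{DRVZ}.

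\section{Preliminaries}

\paragraph{Partial functions.}
For a finite partial function $f$, we write $\dom(f)$ for its domain and $|f|$ for $|\dom(f)|$. The union $f\uplus g$ is defined when the two domains are disjoint.

\paragraph{Paths.}
An \emph{$f$-path} from $v_0$ to $v_k$, where $k\geq0$, is a sequence of pairwise distinct elements $v_0,\dots,v_k$ with $f(v_i)=v_{i+1}$ for $i<k$. We say that it \emph{contains} $v_0,\dots,v_{k-1}$, but not its end $v_k$. A path is determined by its start and its end. Of two $f$-paths with the same start, one is a prefix of the other.

\section{Separation Logic}\label{sec:sl}

\paragraph{Syntax.}
We recall BSL from \cite{DRVZ}. Every variable has one of the sorts $\sS$, $\sD$, $\sN$. The constant $\nil$ may stand in place of any variable and is never counted as one.
\begin{align*}
p&::= x^\sS\mapsto\langle\fn{:}\,y\rangle \mid x^\sD\mapsto\langle\fn{:}\,y,\fp{:}\,y'\rangle \mid x^\sN\mapsto\langle\fn{:}\,z,\ft{:}\,y\rangle\\
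\pi&::=\sls(x^\sS,y^\sS)\mid\dls(x^\sD,y^\sD,x'^{\sD},y'^{\sD})\mid\nls(x^\sN,y^\sN,z^\sS)\\
\phi&::=x=y\mid x\neq y\mid p\mid\pi\mid\phi*\phi\mid\phi\land\phi\mid\phi\lor\phi\mid\phi\gneg\phi
\end{align*}
We omit field names when they are clear. The formulae $p$ and $\pi$ are the \emph{spatial atoms}, and $x$ is their \emph{root}. In $\pi$, we call $y$ the \emph{sink}, $y'$ the \emph{back sink}, and $z$ the \emph{inner sink}.

\paragraph{Memory model.}
There are infinitely many locations of each sort, and one further location for $\nil$. A \emph{stack} $s$ maps each variable of the formula to a location of its sort or to $\nil$. A \emph{heap} $h$ maps finitely many locations other than $\nil$, its \emph{cells}, to records. The record of an $\sS$-cell has the field $\fn$, that of a $\sD$-cell has $\fn$ and $\fp$, and that of an $\sN$-cell has $\fn$ and $\ft$. We write $\fn(u)$, $\fp(u)$, and $\ft(u)$ for their values. The set $\locs(s,h)$ consists of $\nil$, the values of variables, the cells, and the values of their fields.

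Sorted locations are also used by the encoding in \cite[Section~5.1]{DRVZ}. Remark~\ref{rem:unsorted} treats unsorted locations. When the stack is fixed, we identify variables with their values. A location is \emph{named} if it is the value of a variable, and \emph{anonymous} otherwise.

\paragraph{Semantics.}
An equality or disequality holds if it is true in $s$ and $h$ is empty. A points-to atom holds if $h$ consists of exactly the given cell. The formula $\psi_1*\psi_2$ holds if $h=h_1\uplus h_2$ with $(s,h_i)\models\psi_i$, and the boolean connectives are classical. A \emph{list} is an $\fn$-path that contains only $\sS$-cells. An \emph{inner list} of an $\sN$-cell $u$ is a list starting at $\fn(u)$. Unfolding the inductive definitions of \cite{DRVZ} gives the following.
\begin{itemize}
\item $\sls(x,y)$ holds if $h$ consists of a list from $x$ to $y$.
\item $\nls(x,y,z)$ holds if $h$ consists of a $\ft$-path from $x$ to $y$, whose cells are the \emph{top cells}, together with pairwise disjoint inner lists to $z$, one for each top cell.
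\item $\dls(x,y,x',y')$ holds if $h$ is empty, $x=y$, and $x'=y'$. It also holds if $h$ consists of the $\sD$-cells $v_0,\dots,v_k$ of an $\fn$-path from $x$ to $y$, where $v_k=x'$, $\fp(v_0)=y'$, $\fp(v_{i+1})=v_i$ for $i<k$, and a side condition on $y'$ is met.
\end{itemize}
Two side conditions occur in \cite{DRVZ}. The text and the SMT translation require $y'\notin\dom(h)$, which we call the \emph{strict} semantics. The inductive definition in Fig.~1 of that paper requires only $y'\neq x'$, which we call the \emph{weak} semantics. We handle both by putting
\[
(\gamma,\theta)=(\tfrac83,\tfrac58)\quad\text{(strict)},\qquad\qquad(\gamma,\theta)=(\tfrac52,\tfrac35)\quad\text{(weak)}.
\]
In both cases, $\theta=1-1/\gamma$.

We write $\dist$ for the separating conjunction of all disequalities between the variables under consideration and $\nil$. As in \cite{DRVZ}, $\slss(x,y)$ abbreviates $(\sls(x,y)*x\neq y)\gneg\,x\mapsto y$.

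\section{Small-Model Property}\label{sec:small}

We fix a formula $\phi$. For each sort $X$, let $n_X$ be the number of its variables of sort $X$. Let $r_X$ be the number of those that are \emph{roots of $\phi$}, i.e., roots of some spatial atom of $\phi$.

\paragraph{Tilings.}
Spatial atoms are precise: at most one sub-heap of $h$ satisfies a given atom $\alpha$, since paths are determined by their ends. If this sub-heap exists and is non-empty, we call it the \emph{tile} of $\alpha$. Its \emph{first cell} is the root of $\alpha$.

\begin{definition}
A \emph{tiling} of $(s,h)$ is a set $T$ of spatial atoms of $\phi$ whose tiles exist, are pairwise disjoint, and cover $h$. For a fixed stack, $\Til(h)$ denotes the set of all tilings.
\end{definition}

The formula $\phi$ can observe nothing about a heap except its tilings.

\begin{theorem}\label{thm:tilings}
Every model of $\phi$ has a tiling. If $\Til(h)=\Til(h')$, then $(s,h)\models\phi$ iff $(s,h')\models\phi$.
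\end{theorem}

We call $(s,h)$ \emph{minimal} if $\Til(h)\neq\emptyset$ and no heap with fewer cells has the same tilings. By Theorem~\ref{thm:tilings}, every satisfiable formula has a minimal model.

A minimal model keeps a cell for one of three reasons. The cell may be a root or the last cell of a DLL tile. It may be a place where one list runs into another or into itself, and the number of such places is limited by the size of a single tiling. Finally, it may be a spare cell that prevents an additional tiling. The numbers of variables that can matter for the first two reasons are
\[
e_\sS=\min(n_\sS,\,2r_\sS+r_\sN),\qquad e_\sD=\min(n_\sD,\,\fl{\gamma r_\sD}),\qquad e_\sN=\min(n_\sN,\,2r_\sN).
\]

\begin{theorem}[Small-model property]\label{thm:main}
If $\phi$ is satisfiable, then it has a model $(s,h)$ such that
\begin{align}
|\locs(s,h)|&\leq 1+\max(n_\sS,\,e_\sS+r_\sS)+\bigl(n_\sD+\fl{\theta r_\sD}\bigr)+(n_\sN+e_\sN),\label{eq:locs}\\
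|h|&\leq(e_\sS+r_\sS)+\bigl(r_\sD+\fl{\theta e_\sD}\bigr)+2e_\sN.\label{eq:cells}
\end{align}
This model has at most $\max(n_\sS,e_\sS+r_\sS+r_\sN)$ locations of sort $\sS$, at most $n_\sD+\fl{\theta r_\sD}$ of sort $\sD$, and at most $n_\sN+e_\sN$ of sort $\sN$.
\end{theorem}

Without DLLs, (\ref{eq:locs}) never exceeds (\ref{eq:old}). It is strictly smaller as soon as some $\sS$-variable is not a root, or fewer than half of the $\sN$-variables are roots. Dropping either group of parameters gives the following bounds.

\begin{corollary}\label{cor:two}
If $\phi$ is satisfiable, then it has a model such that
\[
|\locs(s,h)|\leq1+2n_\sS+\fl{(1+\theta)n_\sD}+2n_\sN\quad\text{and}\quad|h|\leq3r_\sS+\fl{\gamma r_\sD}+5r_\sN.
\]
\end{corollary}

In the absence of NLLs, we can also count atoms instead of roots.

\begin{theorem}\label{thm:atoms}
Let $\phi$ be satisfiable and $n_\sN=0$. If $\phi$ has $d$ distinct $\dls$-atoms and $a$ other distinct spatial atoms, then it has a model with $|h|\leq a+2d$.
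\end{theorem}

This bound is attained by a separating conjunction of $\dist$ and atoms over disjoint variables. The results of this section are proved in Appendix~\ref{app:upper}.

\section{Optimality of the Bounds}\label{sec:opt}

We first explain why the weight of a DLL variable has to exceed $1.5$. Let $V$ be the set of all $\sD$-variables, let $R\subseteq V$, and define
\[
\blk(x,y,x',y')\triangleq\dls(x,y,x',y')\gneg\bigvee_{u\in R\setminus\{x,y\},\ v\in V}\bigl(\dls(x,u,v,y')*\dls(u,y,x',v)\bigr),
\]
where an empty disjunction is omitted. Suppose that all variables are distinct and $y'$ lies outside the list. Then $\blk$ says that every cell of the list that belongs to $R$, except the first one, has an anonymous predecessor.

\begin{example}\label{ex:counter}
Let $R=V=\{x_1,x_1',x_2,x_2',u\}$, and consider $\dist*G_5$, where
\[
G_5\triangleq\bigl(\blk(x_1,x_2,x_1',\nil)*\blk(x_2,u,x_2',x_1')\bigr)\gneg\,\dls(x_1,u,x_2',\nil).
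\]
The two lists fail to form one list to $u$ only if $u$ is allocated. It is the sink of the second list, so it lies in the first. Each of $u$, $x_1'$, and $x_2'$ has an anonymous predecessor. A smallest model is therefore
\[
x_1\rightleftarrows\bullet\rightleftarrows u\rightleftarrows\bullet\rightleftarrows x_1'\rightleftarrows x_2\rightleftarrows\bullet\rightleftarrows x_2',\qquad\fp(x_1)=\nil,\quad\fn(x_2')=u.
\]
It has nine locations including $\nil$, whereas (\ref{eq:old}) allows eight. The argument applies to both semantics and does not depend on sorted locations.
\end{example}

The reduction of \cite{DRVZ} removes $u$ from its chunk, and this makes the negated atom true. The separate bound $2n_\sS$ used there for locations of sort $\sS$ is also too small in the presence of NLLs. In
\[
\bigl((\nls(x,\nil,z)\gneg\,x\mapsto\langle z,\nil\rangle)*\slss(z,\nil)*x\neq\nil\bigr)\land\nls(x,\nil,\nil),
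\]
every inner list to $\nil$ passes through $z$. So $x$ is the only top cell, and three $\sS$-cells are needed although $n_\sS=1$. Theorem~\ref{thm:main} provides bounds for the individual sorts that do suffice.

We say that a bound is \emph{attained} for given parameters if some satisfiable formula with these parameters has no model below the bound.

\begin{theorem}[Optimality]\label{thm:opt}
\begin{enumerate}
\item The bound $1+2n_\sS+\fl{(1+\theta)n_\sD}+2n_\sN$ on locations is attained for all $n_\sS$, $n_\sD$, and $n_\sN$.
\item Let $n_\sN=0$. Then (\ref{eq:locs}) is attained for all $r_\sS\leq n_\sS$ and $r_\sD\leq n_\sD$. So is (\ref{eq:cells}), unless $r_\sS\in\{1,2\}$ and $n_\sS\geq2r_\sS$, in which case the optimum is one cell less.
\end{enumerate}
\end{theorem}

Let $H(r_\sS,r_\sD,r_\sN)$ be the least number of cells that suffices for all satisfiable formulae with the given numbers of roots. By Theorem~\ref{thm:opt}, we have $H(r_\sS,r_\sD,0)=3r_\sS+\fl{\gamma r_\sD}$, minus one if $r_\sS\in\{1,2\}$. For NLLs, the constant five is optimal too, but a second-order term appears.

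\begin{theorem}\label{thm:roots}
For all $r_\sS,r_\sD\geq0$ and $r_\sN\geq1$,
\[
\tfrac1{36}\sqrt{r_\sN}\ \leq\ 3r_\sS+\fl{\gamma r_\sD}+5r_\sN-H(r_\sS,r_\sD,r_\sN)\ \leq\ 20\sqrt{r_\sN}.
\]
\end{theorem}

The square root arises as follows. In a model with almost five cells per root, most roots feed into top-level lists whose elements can be reordered without changing the tilings. The fifth cell is needed only if the inner lists of any two roots feeding into the same top-level list are separate. Each top-level list and each separate inner list loses a constant number of cells, so the best arrangement is a square grid. Theorems~\ref{thm:opt} and~\ref{thm:roots} are proved in Appendices~\ref{app:opt} and~\ref{app:nested}.

\section{The Number of Chunks}\label{sec:chunks}

In \cite{DRVZ}, a model is \emph{positive} if it satisfies some BSL formula. A non-empty positive model is \emph{atomic} if its heap cannot be split into two non-empty positive parts. The \emph{chunks} are the maximal atomic sub-heaps, and they are used there to partition the heap. The conjecture at the end of \cite[Section~4]{DRVZ} bounds their number by the number of roots of spatial predicates.

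A small counterexample is
\[
\bigl(\sls(x,y)*y\mapsto z*z\neq x*z\neq y\bigr)\gneg\,\sls(x,z).
\]
The negation forces $z$ strictly inside the list from $x$ to $y$, so two roots give three chunks. One might instead count a root once for each atom. This rescues the conjecture for SLLs, but not for BSL.

\begin{theorem}\label{thm:chunks}
\begin{enumerate}
\item A satisfiable formula over the sort $\sS$ with $r$ roots and $a$ spatial atoms has a model with at most $\min(2r,a)$ chunks. For each $r\geq3$, some such formula requires $2r$ chunks.
\item There is a satisfiable formula with eight occurrences of spatial atoms, none of whose models can be partitioned into fewer than nine atomic parts.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:chunks}.

\section{Conclusions and Future Work}

We have found the exact small-model bound for BSL in terms of variables. In terms of roots, the bound is exact for SLLs and DLLs, and determined up to the constant in the second-order term for NLLs. We leave that constant open. We also do not know the exact worst case with NLLs when both variables and roots are prescribed. Our bounds are computed by counting symbols, so they can be used directly in an SMT encoding. We have not measured their effect on a solver.

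\appendix

\section{Proof of Small-Model Property}\label{app:upper}

Throughout, the stack is fixed. Changing or deleting cells affects only the tiles that contain them, and we use this without further comment.

\begin{proof}[Theorem~\ref{thm:tilings}]
A tile contains its root, so tilings of disjoint heaps are disjoint sets, and their union tiles the union of the heaps. By induction, every heap satisfying a sub-formula of $\phi$ has a tiling. For a guarded negation, we use the guard.

We prove the second claim for all sub-formulae and all $h,h'$ by induction. A heap is empty iff $\emptyset$ is one of its tilings. A non-empty heap satisfies no pure atom, and it satisfies a spatial atom $\alpha$ iff $\{\alpha\}$ is a tiling. This settles the atoms, and the boolean cases are immediate.

Let $h=h_1\uplus h_2$ with $(s,h_i)\models\psi_i$, and choose $T_i\in\Til(h_i)$. Then $T_1\cup T_2$ tiles $h$ and hence $h'$. So $h'=h_1'\uplus h_2'$ with $T_i\in\Til(h_i')$. By precision,
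\[
\Til(h_1)=\{U\mid U\cap T_2=\emptyset,\ U\cup T_2\in\Til(h)\},
\]
and the same holds for $h_1'$ and $h'$. Thus $\Til(h_1)=\Til(h_1')$, and symmetrically $\Til(h_2)=\Til(h_2')$. By the induction hypothesis, $(s,h')\models\psi_1*\psi_2$. \qed
\end{proof}

\subsection{Singly-Linked and Nested Lists}

An \emph{edge} is the $\fn$-field of an $\sS$- or $\sN$-cell, or the $\ft$-field of an $\sN$-cell. The \emph{in-edges} of an $\sS$-cell are the $\fn$-edges with that value. The in-edges of an $\sN$-cell are the $\ft$-edges with that value.

In a tiling, an edge is \emph{internal} if it leads to the next cell of the same list or $\ft$-path of a tile, or from a top cell to the first cell of its inner list. Otherwise it is an \emph{exit}. All $\fn$-exits of a tile have the same value, and an $\sN$-tile has exactly one $\ft$-exit. These values are arguments of the atom. The first cell of a tile has no internal in-edge, and each of its other cells has exactly one.

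A \emph{root cell} is a cell that is the value of a root of $\phi$. Any other $\sS$- or $\sN$-cell is a \emph{junction} if it has at least two in-edges, and a \emph{filler} otherwise. Root cells and junctions are \emph{key} cells. A filler has exactly one in-edge, which is internal in every tiling. We call the source of this edge its \emph{predecessor}.

In every tiling, each junction is the value of an exit. A tiling has at most $r_X$ tiles of sort $X$. Hence there are at most $r_\sS+r_\sN$ junctions of sort $\sS$ and at most $r_\sN$ of sort $\sN$. As key cells are named, there are at most $e_\sS$ key $\sS$-cells and at most $e_\sN$ key $\sN$-cells.

\begin{lemma}\label{lem:sn}
Let $(s,h)$ be minimal.
\begin{enumerate}
\item If three $\sN$-cells share a tile in every tiling, then this tile has the same inner sink in all tilings.
\item Let $v$ be an $\sN$-filler with predecessor $u$. If their tile has the same inner sink $z$ in all tilings, then $\fn(u)=\fn(v)=z$, and $\ft(v)$ is not a filler.
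\item The predecessor of an $\sN$-filler is a key cell.
\item The predecessor of an $\sS$-filler is a root cell, and it is not the predecessor of an $\sN$-filler.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that $z\neq z'$ both occur as inner sinks. Each of the three cells reaches both along $\fn$-edges, and two of the cells meet the same one first, say $z$. Their inner lists to $z'$ then share $z$, a contradiction.

(2) Delete the inner lists of $u$ and $v$, and redirect $\fn(u)$ and $\fn(v)$ to $z$. If $v'=\ft(v)$ is a filler, also delete $v'$ and its inner list, and redirect $\ft(v)$ to $\ft(v')$. Call the result $h'$. Every tiling of $h$ is a tiling of $h'$.

In a tiling of $h'$, the cells $u$ and $v$ are consecutive in an $\nls$-tile. Their inner lists both start at $z$ and are disjoint, so the inner sink is $z$. If $v'$ was deleted, it is not the sink, because no $\ft$-edge of $h'$ has this value. The deleted cells can therefore be put back into this tile. So $\Til(h')=\Til(h)$, and by minimality nothing was deleted.

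(3) Two consecutive $\sN$-fillers and the predecessor of the first would contradict (1) and (2).

(4) Let $v$ be an $\sS$-filler with predecessor $u$. Obtain $h'$ by deleting $v$ and redirecting $\fn(u)$ to $\fn(v)$. Then $\Til(h)\subseteq\Til(h')$, so by minimality some tiling $T$ of $h'$ does not tile $h$. No $\fn$-edge of $h'$ has the value $v$. If $T$ covered $u$ by an $\sls$- or $\nls$-tile, then $v$ would not be the end of its lists and could be put back. Thus $T$ covers $u$ by a points-to atom. So $u$ is a root cell, and it has no $\sN$-filler, whose in-edge would be internal in $T$. \qed
\end{proof}

Consequently, the predecessor map sends the fillers injectively to root $\sS$-cells and key $\sN$-cells. A minimal model thus has at most $e_\sS+r_\sS+2e_\sN$ cells of the sorts $\sS$ and $\sN$.

\subsection{Doubly-Linked Lists}

Two $\sD$-cells form a \emph{link} $(u,v)$ if $\fn(u)=v$ and $\fp(v)=u$. The links arrange the $\sD$-cells into cycles and maximal paths, and we call the latter \emph{chains}. A link $(u,v)$ is a \emph{cut} if $u$ is named and $v$ is a root cell. Removing the cuts leaves the \emph{blocks}.

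In a tiling, a link that does not join consecutive cells of a tile leads from the last cell of a tile to the first cell of a tile. It is therefore a cut. So every tile is a union of consecutive blocks, and every block is a path from a root cell to a named cell.

Consider a chain $c_1,\dots,c_m$ with $k$ blocks, and let $a=\fn(c_m)$ and $b=\fp(c_1)$. Both are arguments of atoms in any tiling. We call $a$ \emph{hidden} if it lies in the chain and $k\geq2$. Under the strict semantics only, we call $b$ hidden if it lies in the chain and either $k\geq3$, or $k=2$ and $a$ is not in the chain. The \emph{key} $\sD$-cells are the first and last cells of blocks and the hidden cells. They are all named. The other $\sD$-cells are \emph{fillers}.

\begin{lemma}\label{lem:d}
In a minimal model, the successor of a $\sD$-filler is a key root cell.
\end{lemma}

\begin{proof}
If two fillers are consecutive, replace them by one fresh anonymous cell. If the successor of a filler is not a root cell, delete the filler and link its neighbours. It suffices to show that in either case the smaller heap $h'$ has the same tilings.

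No cut is created or destroyed. So in every tiling of $h$ or $h'$, the modified block lies within one $\dls$-tile. Clearly $\Til(h)\subseteq\Til(h')$. Conversely, take a tiling of $h'$, and let $\alpha$ be the atom covering the block. The removed cells can be put back unless one of them, say $v$, is the sink of $\alpha$ or, under the strict semantics, its back sink.

Suppose that $v$ is the sink. The last cell of the tile then points to $v$ in $h$ without being linked to it. So the block lies in a chain, this cell is $c_m$, and $v=a$. As $v$ is not hidden, $k=1$. But then any tiling of $h$ covers the chain by one $\dls$-tile containing its own sink, which is impossible.

Suppose that $v$ is the back sink. In the same way, the tile starts at $c_1$ and $v=b$. The cell $b$ is not in the first block, since in a tiling of $h$ that block would lie in a $\dls$-tile with the back sink $b$. As $b$ is not hidden, $k=2$ and $a$ lies in the chain. The tile of $\alpha$ is then the whole chain. It contains the key cell $a$, which is its sink, a contradiction. \qed
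\end{proof}

Let $B$ be the number of blocks, $K$ the number of key $\sD$-cells that are not first in their block, and $F$ the number of $\sD$-fillers. By Lemma~\ref{lem:d}, $F\leq K$ and $B+F\leq r_\sD$.

A chain with $k$ blocks has at most $\min(2,k-1)\leq\frac23k$ hidden cells under the strict semantics, and at most $\min(1,k-1)\leq\frac12k$ under the weak one. Hence $F\leq K\leq(\gamma-1)B$. It follows that $B+K\leq e_\sD$, and that
\[
K\leq\theta(B+K)\leq\theta e_\sD,\qquad F\leq\theta(B+F)\leq\theta r_\sD.
\]
So a minimal model has $B+F+K\leq r_\sD+\fl{\theta e_\sD}$ cells of sort $\sD$, and at most $\fl{\theta r_\sD}$ of them are anonymous.

\subsection{The Bounds}

\begin{proof}[Theorem~\ref{thm:main}]
Take a minimal model of $\phi$. The two preceding subsections give (\ref{eq:cells}). In a tiled heap, the value of every field is a cell or an argument of an atom. So the only anonymous locations other than $\nil$ are fillers, which gives the bound for the sort $\sD$. Let $q\leq r_\sN$ be the number of $\sS$-fillers with a predecessor of sort $\sN$. There are at most $r_\sS+q$ fillers of sort $\sS$, and at most $n_\sN+e_\sN-q$ locations of sort $\sN$.

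Fix a tiling, and let $E$ be the set of $\sS$-locations that are values of roots of $\phi$ or of $\fn$-exits. Then $|E|\leq e_\sS$. Suppose that there are an anonymous $\sS$-filler and a named unallocated $\sS$-location $\ell\notin E$. Move the filler to $\ell$. It remains a filler, and the vacant one of the two locations is not the value of any $\fn$-edge, before or after the move. Hence the tilings do not change.

Repeat this as long as possible. In the end, either all $\sS$-locations are named, or each of them is in $E$ or is a filler. So there are at most $\max(n_\sS,e_\sS+r_\sS+q)$ of them. Adding the three sorts and $\nil$ gives (\ref{eq:locs}). \qed
\end{proof}

Corollary~\ref{cor:two} follows from $r_X,e_X\leq n_X$, the definition of $e_X$, and $\theta\gamma=\gamma-1$.

\begin{remark}\label{rem:unsorted}
Corollary~\ref{cor:two} also holds for unsorted locations. Let the sort of a cell be given by its fields, and let a root cell be the value of a root of that sort. Lemmas~\ref{lem:sn} and~\ref{lem:d} and the counting by roots are unchanged. For the bound on locations, we need only that at most $n_\sN$ key $\sN$-cells have a filler. In a fixed tiling, a key $\sN$-cell not named by an $\sN$-variable is the value of the $\ft$-exit of a points-to tile. The root of that tile has no filler, so it can be counted instead.
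\end{remark}

\begin{proof}[Theorem~\ref{thm:atoms}]
We charge each cell of a minimal model $(s,h)$ to an atom.

\emph{Sort $\sS$.} Fix a tiling $T_0$, and charge the first cells of its tiles to their atoms. Any other $\sS$-cell $v$ follows some $u$ in a tile of $T_0$. If some tiling has a tile ending with $u$, let $\alpha$ be its atom. Otherwise, obtain $h'$ by deleting $v$ and redirecting $\fn(u)$ to $\fn(v)$. Then $\Til(h)\subsetneq\Til(h')$, and we let $\alpha$ be the atom covering $u$ in a new tiling.

In both cases, $\alpha$ is a points-to atom with the root $u$, or an $\sls$-atom with the sink $v$, since otherwise $v$ could be put back. Also $\alpha\notin T_0$: its tile contains $u$, but $T_0$ covers $u$ by an $\sls$-atom whose sink is not $v$. Charge $v$ to $\alpha$. The atom $\alpha$ and the heap $h$ determine $v$, so each atom is charged at most once.

\emph{Sort $\sD$.} If $v$ is the first or last cell of a tile in some tiling, charge it to that atom. Otherwise, $v$ lies between $u=\fp(v)$ and $w=\fn(v)$ in a tile of every tiling. Obtain $h'$ by deleting $v$ and linking $u$ to $w$. Again $\Til(h)\subsetneq\Til(h')$. Charge $v$ to the atom $\alpha$ covering $w$ in a new tiling. There are two cases.
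\begin{itemize}
\item The root of $\alpha$ is $w$. Then $\alpha$ requires $\fp(w)=u$, so it has no tile in $h$.
\item The tile contains $u$ followed by $w$, and $v$ cannot be put back. Then $v$ is the sink or, under the strict semantics, the back sink of the $\dls$-atom $\alpha$. Again $\alpha$ has no tile in $h$, as the path from its root would stop at $u$ or contain the back sink.
\end{itemize}
So an atom with a tile in $h$ is charged only for its first and last cell. An atom without a tile is charged only for the $\fp$-value of its root in $h$ and, if it is a $\dls$-atom, for its sink. \qed
\end{proof}

\section{Proof of Optimality}\label{app:opt}

We build formulae on disjoint sets of variables and join them and $\dist$ by separating conjunctions. Their minimal heap sizes then add up. Further variables can be added to $\dist$. A variable $v$ can be made a root by adding an unsatisfiable disjunct consisting of $v\neq v$ and a points-to atom with the root $v$.

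\paragraph{Singly-linked lists.}
We use two versions of one formula. In the \emph{open} version with $j\geq0$, the index $l$ ranges over $0,\dots,j$, the index $i$ ranges over $1,\dots,j$, and $m_{j+1}=\nil$. In the \emph{cyclic} version with $j\geq3$, both indices range over the integers modulo $j$. Let $\tau_l=\slss(x_l,m_{l+1})$ and
\[
\Psi_j\triangleq\Bigl(\bigsep_l\tau_l\Bigr)\land\bigwedge_i\Bigl(\slss(x_{i-1},m_{i+1})*\slss(x_i,m_i)*\bigsep_{l\neq i-1,i}\tau_l\Bigr).
\]
It is satisfied by the heap $x_i\to\bullet\to m_i\to m_{i+1}$, with $x_0\to\bullet\to m_1$ added in the open version.

\begin{lemma}\label{lem:psi}
In every model of $\dist*\Psi_j$, all $x_l$ and $m_i$ are allocated. The model has at least $3j+2$ cells in the open version and at least $3j$ in the cyclic one.
\end{lemma}

\begin{proof}
By precision, the first two lists of the $i$-th conjunct cover the same cells as $\tau_{i-1}$ and $\tau_i$. So one of the following holds.
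\begin{itemize}
\item The list from $x_i$ to $m_i$ is a proper prefix of $\tau_i$. Then $\tau_i$ contains $m_i$ and has at least three cells. We call $i$ \emph{forward}.
\item The list from $x_{i-1}$ to $m_{i+1}$ is a proper prefix of $\tau_{i-1}$. Then $\tau_{i-1}$ contains $m_{i+1}$ and has at least three cells. We call $i$ \emph{backward}.
\end{itemize}
If $i$ is backward, then $i+1$ is not forward, since $\tau_{i-1}$ and $\tau_{i+1}$ are disjoint. In the open version, $j$ is not backward because $\nil$ is not allocated, so all indices are forward. In the cyclic version, all indices are of the same kind. \qed
\end{proof}

\paragraph{Doubly-linked lists.}
Besides $G_5$ from Example~\ref{ex:counter}, we use $G_1\triangleq x_1\mapsto\langle\nil,\nil\rangle$ and $G_2\triangleq\blk(x_1,\nil,x_1',\nil)$. Under the strict semantics, we also use
\begin{align*}
G_8\triangleq{}&\Bigl(\bigl((\beta_1*\beta_2)\gneg\,\dls(x_1,x_3,x_2',v)\bigr)*\beta_3\Bigr)\\
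&\land\Bigl(\beta_1*\bigl((\beta_2*\beta_3)\gneg\,\dls(x_2,u,x_3',x_1')\bigr)\Bigr),
\end{align*}
where $\beta_1=\blk(x_1,x_2,x_1',v)$, $\beta_2=\blk(x_2,x_3,x_2',x_1')$, and $\beta_3=\blk(x_3,u,x_3',x_2')$. As in Example~\ref{ex:counter}, the first conjunct of $G_8$ holds only if $v$ lies in $\beta_2$, and the second only if $u$ does.

The formula $G_k$ has $k$ variables and forces all of them to be allocated. It consists of $1$, $1$, $2$, and $3$ lists for $k=1,2,5,8$, respectively. Assume that $R$ contains the first cell $x_i$ of each list. Then every other variable of $G_k$ that belongs to $R$ needs its own anonymous predecessor. Inserting exactly these cells gives a model.

Given $e\geq0$, split $e$ variables greedily into groups of sizes $8,5,2,1$ under the strict semantics, or $5,2,1$ under the weak one. Use $G_k$ for a group of size $k$. Checking the residues modulo $8$, or modulo $5$, shows that this gives $\lceil e/\gamma\rceil$ lists. Let $R$ consist of their first cells and further variables among the $e$, with $|R|=r$ and $\lceil e/\gamma\rceil\leq r\leq e$. We obtain a satisfiable formula $\Delta_{e,r}$ with roots in $R$. Each of its models has $e$ named cells and at least $r-\lceil e/\gamma\rceil$ anonymous cells. Note that $e-\lceil e/\gamma\rceil=\fl{\theta e}$.

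\begin{proof}[Theorem~\ref{thm:opt}]
(1) Use $\slss(x,\nil)$ for each $\sS$-variable, the formula $\nls(x,\nil,\nil)\gneg\,x\mapsto\langle\nil,\nil\rangle$ for each $\sN$-variable, and $\Delta_{n_\sD,n_\sD}$. Together they need $2n_\sS+2n_\sN+n_\sD+\fl{\theta n_\sD}$ cells, and $\nil$ is one more location.

(2) The sorts can be treated separately. The formula $\Delta_{e_\sD,r_\sD}$ needs $r_\sD+\fl{\theta e_\sD}$ cells. The formula $\Delta_{r_\sD,r_\sD}$, with all $n_\sD$ variables included in $V$, needs $n_\sD+\fl{\theta r_\sD}$ locations of sort $\sD$.

For the sort $\sS$, the formula $\dist$ forces $n_\sS$ locations. Let $r=r_\sS\geq1$ and $j=e_\sS-r\leq r$. If $j<r$, use the open $\Psi_j$ and $r-j-1$ copies of $\slss(x,\nil)$. If $j=r\geq3$, use the cyclic $\Psi_j$. By Lemma~\ref{lem:psi}, both need $2r+j=e_\sS+r$ cells.

It remains to treat $j=r\in\{1,2\}$, which is the stated exception. Use the open $\Psi_{r-1}$ with a new variable $m_r$ in place of $\nil$. For $r=1$, there are at least two cells, and $m_1$ is not allocated. For $r=2$, we may assume by symmetry between $m_1$ and $m_2$ that the index $1$ is forward. Then there are at least five cells, and $m_2$ lies neither in $\tau_1$ nor in $\tau_0$, which is a prefix of a list to $m_2$. In both cases, we need $3r-1$ cells and $3r$ locations of sort $\sS$.

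Finally, a minimal model with $3r$ cells of sort $\sS$ would have $r$ junctions. Every tiling would then have $r$ tiles of sort $\sS$, with the junctions as their exits. For $r=1$, the only tile would contain its own sink. For $r=2$, some tiling has a list from $x_1$ through the junction $m_1$ to the junction $m_2$, and a list from $x_2$ through $m_2$ to $m_1$. Exchanging the two sinks would leave the junctions uncovered, so every tiling uses these two lists. They can be replaced by two lists of two cells each, through fresh locations, with $m_1$ and $m_2$ unallocated. This keeps the tilings and contradicts minimality. \qed
\end{proof}

\section{Nested Lists and the Number of Roots}\label{app:nested}

This section proves Theorem~\ref{thm:roots}.

\subsection{Formulae with Large Models}

Let $K\geq1$, and let $p,q$ range over $1,\dots,K$. The roots are the $\sN$-variables $a_p$, $c_q$, $x_{pq}$, $b$, and $b'$, so there are $(K+1)^2+1$ of them. We also use $\sN$-variables $m_{pq}$ and $\sS$-variables $w_{pq}$, $z$, and $z'$. Put $m_{p,K+1}=\nil$ and $w_{K+1,q}=z'$. The following heap $h_K$ has anonymous cells $\mu_{pq}$ and $\nu_{pq}$. Its $\sN$-records are written as $\langle\fn,\ft\rangle$.
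\[
\begin{array}{lll}
a_p\mapsto\langle z,m_{p1}\rangle & m_{pq}\mapsto\langle z,\mu_{pq}\rangle & \mu_{pq}\mapsto\langle z,m_{p,q+1}\rangle\\
x_{pq}\mapsto\langle\nu_{pq},m_{pq}\rangle\qquad & \nu_{pq}\mapsto w_{pq} & w_{pq}\mapsto w_{p+1,q}\\
c_q\mapsto\langle w_{1q},\nil\rangle & b\mapsto\langle z,\nil\rangle\qquad\qquad & b'\mapsto\langle z',\nil\rangle\\
z\mapsto z' & z'\mapsto z &
\end{array}
\]
Let $\pi_b$ and $\pi_{b'}$ be the points-to atoms shown for $b$ and $b'$. The heap is tiled by the set $T_0$ of the atoms
\begin{gather*}
A_p=\nls(a_p,\nil,z),\qquad C_q=\nls(c_q,\nil,z'),\qquad X_{pq}=\nls(x_{pq},m_{pq},w_{pq}),\\
B=\nls(b,\nil,z'),\qquad B'=\nls(b',\nil,z).
\end{gather*}
Let $C_{pq}=\nls(c_q,\nil,w_{pq})$. We obtain further sets from $T_0$ by exchanging atoms. Each listed atom replaces the atom of $T_0$ with the same root. Here $p$, $q$, and $q'\neq q$ are arbitrary.
\begin{itemize}
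\item[(P1)] $C_{pq}$, $\nls(x_{pq},m_{pq},z')$.
\item[(P2)] $C_{pq}$, $\nls(a_p,m_{pq},z)$, $\nls(x_{pq},\nil,z)$, $\pi_{b'}$.
\item[(P3)] $C_{11}$, $\nls(a_1,m_{11},z')$, $\nls(x_{11},\nil,z)$, $\pi_b$, $\pi_{b'}$.
\item[(N1)] $x_{pq}\mapsto\langle w_{pq},m_{pq}\rangle$.
\item[(N2)] $C_{pq}$, $C_{pq'}$, $\nls(a_p,m_{pq},z)$, $\nls(x_{pq},m_{pq'},z')$, $\nls(x_{pq'},\nil,z)$, $\pi_b$, $\pi_{b'}$.
\end{itemize}
The sets (P1)--(P3) tile $h_K$, and the sets (N1) do not. Neither do the sets (N2), because $\nls(x_{pq},m_{pq'},z')$ has no tile. Indeed, either $m_{pq'}$ is unreachable from $x_{pq}$, or the inner lists of $m_{pq}$ and $\mu_{pq}$ share $z$.

Read each set as a separating conjunction. Let $\Phi_K$ be the conjunction of $T_0$ and the sets (P1)--(P3), with the sets (N1) and (N2) added by guarded negations. Then $h_K$ satisfies $\dist*\Phi_K$.

\begin{lemma}\label{lem:grid}
Every model of $\dist*\Phi_K$ has more than $5K^2$ cells.
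\end{lemma}

\begin{proof}
We identify atoms with their tiles. By (P3), $b$ and $b'$ have the same records as in $h_K$. So $B$ consists of $b$ and a list from $z$ to $z'$, while $B'$ consists of $b'$ and a list from $z'$ to $z$.

The two new tiles of (P1) cover $C_q\cup X_{pq}$, which does not contain $z'$. Therefore, every top cell of $C_q$ and of $X_{pq}$ reaches $w_{pq}$ before $z'$. Its inner list to $z'$ thus contains $w_{pq}$. Inner lists are disjoint in $C_q$ and in $\nls(x_{pq},m_{pq},z')$, so $C_q$ and $X_{pq}$ have only one top cell each. Moreover, $C_q$ contains $w_{1q},\dots,w_{Kq}$. By (N1), $X_{pq}$ has at least two cells.

By (P2), each $m_{pq}$ is a top cell of $A_p$. Suppose that $\ft(m_{pq})=m_{pq'}$. Then (N2) would be a tiling, as follows.
\begin{itemize}
\item The atoms $C_{pq}$, $C_{pq'}$, and $\nls(a_p,m_{pq},z)$ take the parts of $C_q$, $C_{q'}$, and $A_p$ before $w_{pq}$, $w_{pq'}$, and $m_{pq}$.
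\item The atom $\nls(x_{pq},m_{pq'},z')$ takes $X_{pq}$, the rest of $C_q$, and $m_{pq}$ with its inner list, extended by the list from $z$ to $z'$.
\item The atom $\nls(x_{pq'},\nil,z)$ takes $X_{pq'}$, the rest of $C_{q'}$, the list from $z'$ to $z$, and the rest of $A_p$.
\end{itemize}
This is excluded, so no two of the $m_{pq}$ are adjacent, and $A_p$ has at least $2K$ cells. In total, there are at least $2K^2+2K^2+K(K+1)$ cells. \qed
\end{proof}

For $r_\sN\geq5$, take $K=\fl{\sqrt{r_\sN-1}}-1\geq\sqrt{r_\sN}-2$. Then $5K^2\geq5r_\sN-20\sqrt{r_\sN}+20$. The formulae of Appendix~\ref{app:opt} add at least $3r_\sS-1+\fl{\gamma r_\sD}$ cells. For $r_\sN\leq4$, those formulae suffice alone. This proves the right inequality of Theorem~\ref{thm:roots}.

\subsection{The Loss of a Square Root}

Fix a minimal model $(s,h)$ with $3r_\sS+5r_\sN-\lambda$ cells of the sorts $\sS$ and $\sN$. We show that $r_\sN\leq(36\lambda)^2$. Together with the bound on $\sD$-cells, this gives the left inequality.

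Let $J_\sS$ and $J_\sN$ be the numbers of junctions of the two sorts, and let $J'$ be the number of $\sN$-junctions that have a filler. By Lemma~\ref{lem:sn},
\begin{equation}\label{eq:loss}
\lambda\geq(r_\sS+r_\sN-J_\sS)+(r_\sN-J_\sN)+(r_\sN-J'),
\end{equation}
and all three terms are non-negative.

A \emph{pair} $(m,m')$ consists of an $\sN$-junction $m$ with exactly two in-edges and its filler $m'$. A key $\sN$-cell is \emph{irregular} if it is a junction outside the pairs or a root cell with an in-edge.

Take a tiling with $k\leq r_\sN$ tiles of sort $\sN$. A junction with $d$ in-edges receives $d-1$ of the $k$ exits along $\ft$. So at most $r_\sN-J_\sN$ junctions have $d\geq3$, and by (\ref{eq:loss}) there are at least $r_\sN-\lambda$ pairs. A root cell with an in-edge either is not first in its tile or receives an exit. There are at most $(r_\sN-k)+(k-J_\sN)\leq\lambda$ such cells. Hence there are at most $2\lambda$ irregular cells.

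\paragraph{Rigid and flexible pairs.}
A pair $(m,m')$ is \emph{rigid with sink $z$} if its tile has the inner sink $z$ in all tilings. In that case $\fn(m)=\fn(m')=z$ by Lemma~\ref{lem:sn}(2). A pair that is not rigid is \emph{flexible}.

A list to $z$ \emph{wraps} if $z$ lies on an $\fn$-cycle of $\sS$-cells and the list contains a cell of this cycle. It then contains the cell before $z$ on the cycle. So in a tiling, at most one list to $z$ wraps.

In every tiling, one of the two inner lists of a flexible pair wraps. Indeed, let $z$ be its inner sink in this tiling and $z'\neq z$ its inner sink in another. The two cells cannot meet the same one of $z,z'$ first. So $z$ and $z'$ lie on a cycle, and one of the lists to $z$ contains $z'$.

\begin{lemma}\label{lem:inedge}
Let $P=(m,m')$ be a pair, and let $e$ be an in-edge of $m$ with the source $u$.
\begin{enumerate}
\item If $P$ is flexible or $u$ has no in-edge, then $e$ is internal in some tiling.
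\item If $P$ is rigid with sink $z$, then $u$ has an inner list to $z$. If $u$ is moreover a filler, then $u$ and its predecessor have disjoint inner lists to $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both claims are clear if $e$ is internal in some tiling. Otherwise, the other in-edge $e'$ of $m$ is always internal. By Lemma~\ref{lem:sn}(1), $P$ is rigid, say with sink $z$. Move the cell $m$ to a fresh location $m^*$, redirecting $e'$ but not $e$. The new heap $h^*$ has the same size as $h$, and $\Til(h)\subseteq\Til(h^*)$.

Now $m^*$ and $m'$ are consecutive fillers, so $h^*$ is not minimal by Lemma~\ref{lem:sn}(3). It therefore has a tiling that does not tile $h$. In it, the tile of $m^*$ has the sink $m$, since otherwise we could move $m^*$ back. So this tile ends with $u$, and $u$ has an in-edge. The tile contains $m^*$ and $m'$, so its inner sink is $z$. If $u$ is a filler, the tile contains its predecessor too. \qed
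\end{proof}

\begin{lemma}\label{lem:rigid}
Let $(m,m')$ be a rigid pair with sink $z$. Obtain $h'$ by deleting $m'$ and redirecting $\ft(m)$ to $\ft(m')$. Then $h'$ has a tiling in which the tile of $m$ has an inner sink $z'\neq z$, and the following holds for the cell $u$ preceding $m$ in this tile. It is a key cell of $h$, its inner list to $z$ wraps, and $z'$ is the first cell of this list on the cycle through $z$.
\end{lemma}

\begin{proof}
We have $\Til(h)\subseteq\Til(h')$, so by minimality $h'$ has a new tiling. In it, the tile of $m$ does not have the sink $m'$, which is not the value of any $\ft$-edge. Its inner sink $z'$ differs from $z$, since otherwise $m'$ could be put back.

The inner list of $m$ runs from $z$ to $z'$, so all other top cells of the tile reach $z'$ without passing $z$. By Lemma~\ref{lem:inedge}(2), $u$ also reaches $z$. Hence $z$ and $z'$ lie on a cycle, and the inner list of $u$ to $z$ contains $z'$. It does not meet the cycle earlier, because the cell before $z'$ on the cycle belongs to the inner list of $m$. If $u$ were a filler, the inner list of its predecessor to $z$ would also contain $z'$, contrary to Lemma~\ref{lem:inedge}(2). \qed
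\end{proof}

\paragraph{Plain pairs and runs.}
A rigid pair with sink $z$ is \emph{plain} if its junction has an in-edge from a root cell that has no in-edges and whose inner list to $z$ wraps. We fix one such cell as the \emph{leaf} of the pair. By Lemma~\ref{lem:rigid}, every other rigid pair has an in-edge from an irregular cell. So there are at most $2\lambda$ of those.

Consider an in-edge of a flexible pair. By Lemma~\ref{lem:inedge}(1), it is internal in some tiling. The tile containing it has only one wrapping list. So the tile contains no other flexible pair, and its root is not a leaf. This root determines the pair and the in-edge, by following $\ft$ to the first flexible pair. Therefore, if $N_1$ pairs are plain and $N_2$ are flexible, then
\[
N_1+2N_2\leq r_\sN\qquad\text{and}\qquad N_1+N_2\geq r_\sN-3\lambda.
\]
Hence $N_1\geq r_\sN-6\lambda$. Call an $\sN$-cell \emph{exceptional} if it is neither a leaf nor in a plain pair. There are at most $2r_\sN-2N_1\leq12\lambda$ exceptional key cells, and so at most $24\lambda$ exceptional cells.

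A \emph{run} is a maximal sequence of distinct plain pairs $P_i=(m_i,m_i')$, $1\leq i\leq L$, with $\ft(m_i')=m_{i+1}$ for $i<L$. Let $x_i$ be the leaf of $P_i$. By Lemma~\ref{lem:inedge}(2), all pairs of a run have the same sink $z$. The lists of the leaves to $z$ wrap, so in every tiling at most one edge from some $x_i$ to $m_i$ is internal.

In particular, $\ft(m_L')\neq m_1$. Otherwise, covering this $\ft$-cycle would take two tiles, each entering from a leaf. So the second in-edge of $m_1$ comes from an exceptional cell. The plain pairs thus form at most $24\lambda$ runs.

\begin{lemma}\label{lem:reorder}
Reordering the pairs $P_2,\dots,P_L$ of a run, each together with its leaf, does not change the tilings.
\end{lemma}

\begin{proof}
Take a tiling for one order. As above, at most one edge from a leaf of the run is internal. If none from $x_2,\dots,x_L$ is, then the whole run lies consecutively in one tile and can be reordered there.

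Otherwise, let the edge from $x_i$ be internal, where $i\geq2$. The pairs before $P_i$ form the end of a tile with the sink $m_i$. The pair $P_i$ and the later pairs follow $x_i$ in another tile. Both tiles have the inner sink $z$; for the first, this holds because it contains $P_1$. The sink of the second tile is not in the run, since all $\ft$-exits into the run belong to other tiles. The pairs have empty inner lists, so the same description gives tiles of the same two atoms in any other order. \qed
\end{proof}

\begin{lemma}\label{lem:length}
Every run has length $L\leq50\lambda+3$.
\end{lemma}

\begin{proof}
Assume $L\geq3$, and let $C$ be the cycle through the sink $z$ of the run. For $i\geq2$, let $Q_i$ be the $\fn$-path from $x_i$ to the first cell $z_i$ that it meets on $C$. Then $z_i\neq z$, and $z_i$ is a key cell.

Let $i,j\geq2$ be distinct. Reorder the run so that $P_j$ directly follows $P_i$. By Lemma~\ref{lem:reorder}, the resulting model is minimal, and we apply Lemma~\ref{lem:rigid} to $P_i$ in it. The only key cell with an edge to $m_i$ is $x_i$. So we get a tiling in which $x_i$ and $m_i$ share a tile with the inner sink $z_i$. The tile of $P_j$ has the inner sink $z$, so it enters $P_j$ from $x_j$. It follows that $Q_i$ and $Q_j$ are disjoint.

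In the same tiling, both the last edge of $Q_i$ and the edge of $C$ into $z_i$ are exits. If $z_i$ is a junction, it therefore has a third in-edge, which is internal. This edge does not start in a plain pair: $\fn(m_i)=z$, and the other plain pairs have empty inner lists.

Let $Z$ be the set of those $z_i$ that are junctions. \emph{Mark} the last edges of $Q_2,\dots,Q_L$ and the third in-edges just found. No marked edge starts on $C$ or in a plain pair. The number $M$ of marked edges satisfies $M\geq L-1$ and $M\geq2|Z|$.

Choose $i\geq2$ such that the arc of $C$ from $z_i$ to $z$ is longest. By Lemma~\ref{lem:inedge}(1), some tiling of $h$ uses the edge from $x_i$ to $m_i$ as an internal edge. The inner list of $x_i$ then contains all of $z_2,\dots,z_L$. So all marked edges but one are exits.

Each of these exits ends an $\sS$-tile or belongs to a top cell and its inner list. At most $24\lambda$ of them belong to exceptional top cells, and none belongs to a plain pair. The others belong to $\sS$-tiles or leaves. They lie in distinct tiles, as a leaf is always first in its tile. Thus at least $M-1-24\lambda$ tiles have their $\fn$-exit in $\{z_2,\dots,z_L\}$. Each of the $J_\sS-|Z|$ remaining $\sS$-junctions is the $\fn$-exit of a further tile. By (\ref{eq:loss}),
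\[
(M-1-24\lambda)+(J_\sS-|Z|)\leq r_\sS+r_\sN\leq J_\sS+\lambda.
\]
Hence $M/2\leq M-|Z|\leq25\lambda+1$, and $L\leq M+1\leq50\lambda+3$. \qed
\end{proof}

Altogether, $r_\sN\leq6\lambda+N_1\leq6\lambda+24\lambda(50\lambda+3)\leq(36\lambda)^2$, since $\lambda$ is a non-negative integer. This completes the proof of Theorem~\ref{thm:roots}.

\section{Proof of the Bounds on Chunks}\label{app:chunks}

By Theorem~\ref{thm:tilings}, every positive model has a tiling for some formula. An atomic model therefore satisfies a single spatial atom.

\begin{proof}[Theorem~\ref{thm:chunks}]
(1) A list splits at each named cell, and nowhere else. So in a positive heap of $\sS$-cells, the chunks run from one named cell to the next named location or $\nil$, and their number is the number of named cells.

Take a minimal model. It has at most $a$ cells by the proof of Theorem~\ref{thm:atoms}. Move each named filler to a fresh location. The vacated location is not the value of any edge, so the tilings do not change. Now only key cells are named, and there are at most $2r$ of them. Conversely, the cyclic $\Psi_r$ forces $2r$ named cells by Lemma~\ref{lem:psi}.

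(2) Consider $\dist*(T_0\land T_1)$, where
\begin{align*}
T_0&=\nls(x_1,\nil,\nil)*\nls(x_2,m_1,w_1)*\nls(x_3,m,\nil)*\nls(x_4,m_2,w_2),\\
T_1&=\nls(x_1,m_1,w_1)*\nls(x_2,m,\nil)*\nls(x_3,m_2,w_2)*\nls(x_4,\nil,\nil).
\end{align*}
It is satisfied by the heap with $x_1,x_2\mapsto\langle w_1,m_1\rangle$ and $x_3,x_4\mapsto\langle w_2,m_2\rangle$, together with $m_1,m_2\mapsto\langle\nil,m\rangle$, $m\mapsto\langle\nil,\nil\rangle$, and $w_1,w_2\mapsto\nil$.

In any model, $m_1$ lies on the $\ft$-path from $x_1$ to $\nil$, and $w_1$ lies on the inner list of $x_1$ to $\nil$. The same holds for $x_4$, $m_2$, and $w_2$. The $\ft$-path from $x_2$ passes $m_1$ and so ends in $\nil$; it also passes $m$. Hence all nine variables are allocated. We show that in a partition into atomic parts, each of them is the first cell of its part.

This holds for the $\sN$-variables, since an $\nls$-tile splits at every named top cell. Suppose that $w_1$ lies in a part $P$ but is not its first cell. An $\sls$-tile, or an $\nls$-tile with a single top cell, would split at $w_1$. So $P$ has at least two top cells. All but the first are anonymous and hence fillers, so the top cells of $P$ share a tile in both $T_0$ and $T_1$.

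Let $u$ be the top cell whose inner list in $P$ contains $w_1$, and let $u'$ be another top cell. The inner sink of $P$ lies after $w_1$ on the path to $\nil$, so $u'$ never reaches $w_1$. Consequently, $w_1$ is not reachable from the inner sink of the tile of $u$, in either tiling. In $T_0$, the inner list of $u$ therefore contains $w_1$, which gives $u=x_1$. But in $T_1$, the tile of $x_1$ has the inner sink $w_1$, a contradiction. The case of $w_2$ is symmetric. \qed
\end{proof}

\end{document}
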